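# A note on antipodal matching and the soft-photon theorem in curved spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how flat a spacetime must be for the large gauge charges of a Maxwell field to be conserved. For fields with Coulombic energy fall-off, it suffices that the conformal metric approach the flat one, near spatial infinity, at a rate integrable against $dr/r$. The charges then exist on $\mathscr I^+$ if and only if they exist on $\mathscr I^-$, and they agree antipodally. No asymptotic expansion, parity condition or continuity at spatial infinity is assumed. The statement fails for every non-integrable rate. If the metric falls off like $r^{-1/2-\delta}$, it holds for all fields of finite energy. We also prove the classical soft-photon theorem for fields of bounded energy on spacetimes containing any number of black holes, dyonic bodies and massless charges. Applied to matrix elements, this gives Weinberg's formula without using crossing symmetry.

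## 1 Introduction

A holographic account of asymptotically flat spacetime has to relate data on past null infinity $\mathscr I^-$ to data on future null infinity $\mathscr I^+$. The simplest such relation is the antipodal matching of the electric flux across spatial infinity $i^0$. It selects a diagonal group of large gauge transformations, whose Ward identity is Weinberg's soft-photon theorem [1–3]. Mohd [4] formulated this argument intrinsically on $\mathscr I$ and observed that it carries over to backgrounds close to Minkowski space. The identification across $i^0$ is presumed there, and the meaning of "close" is left open.

In flat space the Ward identity has since been extended to massive and magnetic charges [5, 6]. The matching, found earlier by Herdegen [7], has been derived from expansions at $i^0$ [8]. On curved backgrounds the closest result is Prabhu's [9], for spacetimes with an Ashtekar–Hansen completion. He assumes that the field is smooth on both $\mathscr I^\pm$, has a direction-dependent limit at $i^0$, and is *null-regular*. The last condition says that the limits along $\mathscr I^\pm$ and along spatial directions exist and agree. These are assumptions on the outgoing field as well as on the incoming one.

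Kadar and Kehrberger [10] propagate polyhomogeneous expansions from $\mathscr I^-$ to $\mathscr I^+$ for a large class of wave equations. Recent work on logarithmic and gravitational matching also uses asymptotic expansions [11]. Saha, Sahoo and Sen [12] obtain the classical soft theorem, with its logarithmic correction, by iterating the field equations about point particles. The near-horizon theorem of [13] concerns a different observable.

We prove three results, using neither expansions nor perturbation theory.

* **Theorem 1.** Under a Dini condition on the metric and an energy bound on one time slice, existence of the incoming charges implies existence of the outgoing ones and antipodal matching. Weak forms of the direction-dependent limit and of null-regularity of the flux become conclusions. The interior of the spacetime is arbitrary.
* **Theorem 2.** The Dini condition cannot be replaced by any slower rate, nor by smallness.
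* **Theorem 3.** The soft theorem holds for fields of bounded energy on scattering spacetimes. A black hole contributes only through its charges and its velocity.

The tools are classical. We use the hyperbolic coordinates of [14], in a frame related to that of [15], together with Riemann's method [16] and travelling weights in the spirit of [17]. The special role of the metric component $H(L,L)$ is familiar from [18], and dilated test functions were applied to Gauss's law in [19].

Section 2 describes the backgrounds, and Sec. 3 reviews the soft factor and the charges. Section 4 reduces Maxwell's equations to a wave equation for the flux. Theorems 1 and 2 are proved in Sec. 5, and Theorem 3 in Sec. 6. Section 7 is a summary, and the appendix contains the energy estimate.

The signature is $(-+++)$, the units are Heaviside–Lorentz, and all fields are smooth at finite points. We write $g_0$ for the Minkowski metric, $u=t-r$ and $v=t+r$. On the unit sphere, $\mathring q$, $d\Omega$, $D$ and $\Delta$ are the metric, area form, derivative and Laplacian, and $\star=\hat x\times$, so that $\operatorname{curl}\star=\operatorname{div}$. We put $\langle\lambda,f\rangle=\int\lambda f\,d\Omega$, and $\|\cdot\|$ is the $L^2(\mathbb S^2)$ norm.

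## 2 Geometry near infinity

Maxwell's equations see only the conformal class of the metric $g$. We impose no field equation on $g$, so it may be a fixed background or may include backreaction.

### 2.1 Spatial infinity

We assume that the spacetime contains an end
$$\mathcal D=\{u\le -e^{\sigma_0},\ v\ge e^{\sigma_0}\}\times\mathbb S^2 ,$$
where $\sigma_0\ge0$ may be increased whenever convenient. Put $u=-e^{\sigma-\tau}$ and $v=e^{\sigma+\tau}$. Then
$$g_0=e^{2\sigma}\bar g,\qquad \bar g=-d\tau^2+d\sigma^2+\cosh^2\!\tau\,\mathring q .$$
Let $|\cdot|_\circ$ be the Euclidean norm of components in the frame $(\partial_\tau,\partial_\sigma,\operatorname{sech}\tau\,\hat e_A)$, with $\hat e_A$ orthonormal on $\mathbb S^2$. Let $\xi=\sigma+|\tau|=\log(r+|t|)$.

Fix $\kappa\in[0,\tfrac12]$ and a smooth non-increasing function $0<\epsilon\le1$ with
$$\int^\infty\epsilon(\xi)\,d\xi<\infty . \tag{2.1}$$

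**(G)** On $\mathcal D$, $g$ is conformal to $\bar g+h$, where the frame components of $h$ obey
$$|h|_\circ+|\partial_\tau h|_\circ+|\partial_\sigma h|_\circ\le e^{-\kappa\xi}\epsilon(\xi).$$

For $\kappa=0$ this allows decay as slow as $(\log r)^{-1-\delta}$. For $\kappa=\frac12$ it allows $r^{-1/2-\delta}$, the rate familiar from the ADM mass. No angular derivative of $h$ is restricted.

To check (G) for $g=g_0+H$, let $L=\partial_t+\operatorname{sgn}(t)\partial_r$. Our frame is radially boosted by rapidity $\tau$. In passing from $H$ to $h$, the component $H(L,L)$ is multiplied by $e^{2|\tau|}=O(r)$, the mixed $L$–angular components by $e^{|\tau|}$, and the other null components by factors at most one.

For example, take the Kerr–Newman metric with any parameters, and let $r$ be the tortoise coordinate. The two kinds of amplified component are $O(r^{-2})$ and all others are $O(r^{-1}\log r)$. The operators $\partial_\tau=r\partial_t+t\partial_r$ and $\partial_\sigma=t\partial_t+r\partial_r$ preserve these bounds. Hence (G) holds for every $\kappa\le\frac12$.

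### 2.2 Scattering spacetimes

The following structure is needed only for Theorem 3. Write $X=(t,\mathbf x)$. Consider finitely many distinct half-lines
$$\gamma_n=\{(t,\mathbf V_nt):\eta_nt\ge0\},\qquad|\mathbf V_n|<1,$$
with $\eta_n=+1$ for outgoing bodies and $\eta_n=-1$ for incoming ones. Let $\Gamma$ be their union together with the origin, and let $\mathsf d(X)$ be the Euclidean distance to $\Gamma$.

We assume that an open part of the spacetime is identified with
$$\mathcal U=\{\mathsf d>\rho\},\qquad \rho=R_0(1+|X|)^\nu,\qquad 0\le\nu<\tfrac23 .$$
Nothing is assumed about the excised tubes and interaction region. They may contain horizons or singularities, and they are wide enough for logarithmically deflected orbits.

Put $w=r-|t|$. The wave zone is $\mathcal Z=\mathcal U\cap\{c|t|\le r\le2|t|\}$, where $\max|\mathbf V_n|<c<1$. Unadorned norms refer to Cartesian components. We require, for some $0<\delta<\frac12$:

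**(G′)** On $\mathcal U$, $g$ is conformal to $g_0+H$ with $|H|\le C\mathsf d^{-1/2-\delta}$. On $\mathcal Z$, $|H(L,L)|\le C(1+|w|)^{1/2}|t|^{-1-\delta}$.

By enlarging $R_0$ we may take $H$ small. Kerr–Newman satisfies (G′), with one incoming and one outgoing body at rest.

## 3 Soft factor and large gauge charges

### 3.1 Weinberg's soft factor

For a photon of momentum $\omega\hat k=\omega(1,\hat n)$ and polarization $\varepsilon_+$, Weinberg's theorem reads
$$\lim_{\omega\to0}\omega\langle\beta|a_+S|\alpha\rangle=\sum_n\eta_ne_n\frac{\bar\varepsilon_+\cdot p_n}{\hat k\cdot p_n}\,\langle\beta|S|\alpha\rangle,\qquad \frac{\bar\varepsilon_+\cdot p}{\hat k\cdot p}=-\frac{\bar\varepsilon_+\cdot\mathbf V}{1-\hat n\cdot\mathbf V}. \tag{3.1}$$
Smearing in $\hat n$ replaces $\bar\varepsilon_+$ by a smooth tangent field $\mathbf m$ with $\hat n\times\mathbf m=i\mathbf m$. By the Hodge decomposition,
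$$\mathbf m=D\lambda-i\,\hat n\times D\lambda$$
for a unique complex gauge parameter $\lambda$ of zero mean. We use this correspondence throughout.

Since $\Delta\log(1-\hat n\cdot\mathbf V)=(1-V^2)(1-\hat n\cdot\mathbf V)^{-2}-1$, integration by parts gives
$$\int\frac{\mathbf m\cdot\mathbf V\,d\Omega}{1-\hat n\cdot\mathbf V}=4\pi\lambda(\mathbf V),\qquad \lambda(\mathbf V):=\frac1{4\pi}\int\frac{(1-V^2)\,\lambda\,d\Omega}{(1-\hat n\cdot\mathbf V)^2}. \tag{3.2}$$
For $|\mathbf V|=1$, $\lambda(\mathbf V)$ is the value of $\lambda$ at $\mathbf V$. This is the known identification of the soft factor with the hard charge [3, 5].

### 3.2 Charges on $\mathscr I$

Let $\mathcal F=*F+iF$. Maxwell's equations, with electric and magnetic sources, are
$$d\mathcal F=\mathcal J,\qquad *\mathcal F=i\mathcal F. \tag{3.3}$$
In flat space $\mathcal F=\mathbf G\cdot d\mathbf S-i\,dt\wedge\mathbf G\cdot d\mathbf x$, with $\mathbf G=\mathbf E+i\mathbf B$. In general we decompose
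$$\mathcal F=\psi\,d\Omega+du\wedge a+dv\wedge b+\phi\,du\wedge dv,$$
$$\mathcal J=(j_udu+j_vdv)\wedge d\Omega+du\wedge dv\wedge k,$$
where $a,b,k$ are one-forms on the sphere. The first equation in (3.3) does not involve the metric. It becomes
$$\partial_u\psi=\operatorname{curl}a+j_u,\qquad\partial_v\psi=\operatorname{curl}b+j_v,\qquad\partial_ub-\partial_va+D\phi=k. \tag{3.4}$$

The function $\psi$ is the electric plus $i$ times the magnetic flux per solid angle. Since we control only energies, we average it over one unit of $\sigma$:
$$\bar\psi(u,v)=\int_0^1\psi(e^su,e^sv)\,ds .$$
The large gauge charges are $\langle\lambda,Q^\pm\rangle$, where
$$Q^+=\lim_{u\to-\infty}\lim_{v\to\infty}\bar\psi,\qquad Q^-=\lim_{v\to\infty}\lim_{u\to-\infty}\bar\psi. \tag{3.5}$$
We say that $Q^\pm$ *exists* if the limits exist after pairing with every smooth $\lambda$, the inner limit being locally uniform in the other variable when that variable is large. If $\psi$ is continuous up to $\mathscr I^\pm$ and has limits at $\mathscr I^\pm_\mp$, these are the usual charges.

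## 4 The Maxwell field near spatial infinity

### 4.1 Fall-off and energy

With $\kappa$ and $\epsilon$ as in (G), we assume the following on $\mathcal D$.

**(F)** $\displaystyle\int_{t=0,\ r\ge R}|\mathcal F|^2d^3x\le CR^{2\kappa-1}$.

**(J)** $|uj_u|\le C\epsilon(\log|u|)$, $\ |vj_v|\le C\epsilon(\log v)$ and $|uvk|\le C\epsilon(\log|u|)\,\epsilon(\log v)$.

For $\kappa=0$, (F) holds for any data of size $O(r^{-2})$. For $\kappa=\frac12$ it says only that the energy is finite. Condition (J) allows massless charge to flow through both $\mathscr I^\pm$.

**Lemma.** *Let $\mathfrak e(\tau,\sigma)=\cosh^2\!\tau\int|\mathcal F|_\circ^2\,d\Omega$. Under (G), (F) and (J), after increasing $\sigma_0$,*
$$\int_0^1\mathfrak e(\tau,\sigma+s)\,ds\le Ce^{2\kappa\xi}\quad\text{on }\mathcal D. \tag{4.1}$$

The proof is in the appendix. The estimate has no loss as $\mathscr I^\pm$ is approached, which is what allows the sharp condition (2.1).

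### 4.2 A wave equation for the flux

The quantities
$$\hat a=\star a+ia,\qquad\hat b=\star b-ib,\qquad\hat\phi=\phi+\frac{i\psi}{2r^2}$$
vanish exactly when $\mathcal F$ is self-dual for $g_0$. By (3.4),
$$\operatorname{div}a=-i(\partial_u\psi-j_u)+\operatorname{curl}\hat a,\qquad\operatorname{div}b=i(\partial_v\psi-j_v)+\operatorname{curl}\hat b .$$
Insert these in the divergence of the last equation of (3.4), and use current conservation, $\partial_vj_u=\partial_uj_v+\operatorname{curl}k$. With $\mathsf P=\partial_u\partial_v-(v-u)^{-2}\Delta$, the result is
$$2i\,\mathsf P\psi=\partial_v\operatorname{curl}\hat a+\partial_u\big(2ij_v-\operatorname{curl}\hat b\big)+\operatorname{div}k+i\operatorname{curl}k-\Delta\hat\phi. \tag{4.2}$$

Now average the pullbacks of $\mathcal F$ and $\mathcal J$ under $(u,v)\mapsto(e^su,e^sv)$, $0\le s\le1$. Equation (4.2) and the bounds (J) hold for the averaged forms, whose flux is $\bar\psi$. From here to the end of Sec. 5.1, all sources are the averaged ones.

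Before averaging, the frame components of $\mathcal F$ are, up to constant linear combinations,
$$\psi\operatorname{sech}^2\tau,\qquad|u|a\operatorname{sech}\tau,\qquad vb\operatorname{sech}\tau,\qquad|uv|\phi .$$
Self-duality for $\bar g+h$ bounds the flat anti-self-dual part of $\mathcal F$ by $C|h|_\circ|\mathcal F|_\circ$. After averaging, (G), (4.1) and the Cauchy–Schwarz inequality therefore give
$$|u|\,\|\hat a\|+v\,\|\hat b\|+|uv|\cosh\tau\,\|\hat\phi\|\le C\epsilon(\xi). \tag{4.3}$$
Consequently, as $V\to\infty$,
$$\theta(V):=\int du\,\sup_{v\ge V}\|\hat a\|+\int_V^\infty dv\,\sup_u\big(\|\hat b\|+\|j_v\|\big)+\iint_{v\ge V}\big(\|\hat\phi\|+\|k\|\big)\,du\,dv\ \longrightarrow\ 0 . \tag{4.4}$$
Indeed, the first term is at most $C\int_{\sigma_0}^\infty\epsilon(\max(s,\log V))\,ds$, which tends to zero by dominated convergence. The second is at most $C\int_{\log V}^\infty\epsilon$. The third is the tail of a convergent integral, because $du\,dv=2|uv|\,d\sigma\,d\tau$.

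## 5 Conservation of the large gauge charges

### 5.1 Antipodal matching

For $-1\le z\le1$, let $M_z\lambda(\hat x)$ be the mean of $\lambda$ over the circle $\hat n\cdot\hat x=z$. On spherical harmonics, $M_zY_{lm}=P_l(z)Y_{lm}$. Each derivative of $P_l$ is bounded on $[-1,1]$ by a power of $l$, so $M_z\lambda$ is smooth on $[-1,1]\times\mathbb S^2$. The operator $M_1$ is the identity, and $\mathsf A=M_{-1}$ is the antipodal map.

**Theorem 1.** *Assume (G), (F) and (J) for some $\kappa\in[0,\frac12]$. Then $Q^+$ exists if and only if $Q^-$ exists. In that case*
$$Q^+=\mathsf AQ^-, \tag{5.1}$$
*and, as distributions on the sphere,*
$$\bar\psi(u,v)-M_{t/r}\,Q^+\to0 \tag{5.2}$$
*when $u\to-\infty$ and $v\to\infty$ at arbitrary relative rates.*

*Proof.* The hypotheses are invariant under time reversal combined with complex conjugation. We may thus assume that $Q=Q^-$ exists. Let $\psi^-(v)=\lim_{u\to-\infty}\bar\psi$, and fix a smooth $\lambda$.

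*The Riemann function.* On a rectangle $[u_1,u_0]\times[v_1,v_0]$ in $\mathcal D$, put
$$z=1-\frac{2(u_0-u)(v_0-v)}{(v_0-u_0)(v-u)}=-1+\frac{2(v-u_0)(v_0-u)}{(v_0-u_0)(v-u)},\qquad\Lambda=M_z\lambda .$$
Then $|z|\le1$, and
$$z_u=\frac{2(v_0-v)(v-u_0)}{(v_0-u_0)(v-u)^2}\ge0,\qquad z_v=\frac{2(u_0-u)(v_0-u)}{(v_0-u_0)(v-u)^2}\ge0 .$$
Hence $z$ varies by at most $2$ along any null segment, however large the rectangle is. Moreover,
$$z_uz_v=\frac{1-z^2}{(v-u)^2},\qquad z_{uv}=-\frac{2z}{(v-u)^2}.$$
Legendre's equation then gives $\mathsf P\Lambda=0$, and so
$$\langle\Lambda,\mathsf P\bar\psi\rangle=\partial_v\langle\Lambda,\partial_u\bar\psi\rangle-\partial_u\langle\partial_v\Lambda,\bar\psi\rangle .$$

Integrate this over the rectangle, use $\Lambda=\lambda$ on $u=u_0$ and on $v=v_0$, and integrate by parts along $v=v_1$. With $f=\bar\psi-Q$ we obtain
$$\langle\lambda,\bar\psi(u_0,v_0)\rangle=\langle\Lambda(u_1,v_1),Q\rangle+I_1+I_2+\iint\langle\Lambda,\mathsf P\bar\psi\rangle\,du\,dv, \tag{5.3}$$
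where
$$I_1=\langle\lambda,f(u_1,v_0)\rangle-\langle\Lambda,f\rangle(u_1,v_1)-\int_{v_1}^{v_0}\langle\partial_v\Lambda,f\rangle(u_1,v)\,dv,$$
$$I_2=\langle\lambda,f(u_0,v_1)\rangle-\int_{u_1}^{u_0}\langle\partial_u\Lambda,f\rangle(u,v_1)\,du .$$

*The error terms.* Insert (4.2) in the last term of (5.3), and move all derivatives onto $\Lambda$. The $\hat a$ term, including its boundary contributions, is at most
$$C_\lambda\int du\,\Big(2+\int z_v\,dv\Big)\sup_{v\ge v_1}\|\hat a\| .$$
The $\hat b$ and $j_v$ terms are treated in the same way with $u$ and $v$ exchanged. The remaining terms need only angular integrations by parts. The last term of (5.3) is therefore at most $C_\lambda\theta(v_1)$, uniformly in $u_1,u_0,v_0$.

To bound $I_1$ and $I_2$, define
$$p(f)=\sup_z\big(|\langle M_z\lambda,f\rangle|+|\langle\partial_zM_z\lambda,f\rangle|\big).$$
By the Banach–Steinhaus theorem, a convergent sequence of distributions converges uniformly on compact sets of test functions. The limits defining $Q^-$ thus hold in the seminorm $p$, the inner one locally uniformly. It follows that
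$$\limsup_{u_1\to-\infty}|I_1|\le4\sup_{v\ge v_1}p(\psi^-(v)-Q),\qquad|I_2|\le3\sup_{u\le u_0}p(f(u,v_1)). \tag{5.4}$$

*The limits.* Let $u_1\to-\infty$. Then $z(u_1,v_1)\to z_*=(v_1-t_0)/r_0$, where $(t_0,r_0)$ are the coordinates of $(u_0,v_0)$. We get
$$\big|\langle\lambda,\bar\psi(u_0,v_0)\rangle-\langle M_{z_*}\lambda,Q\rangle-I_2\big|\le\theta_1(v_1). \tag{5.5}$$
Here $I_2$ is taken with $u_1=-\infty$, while $\theta_1$ is independent of $u_0,v_0$ and tends to zero as $v_1\to\infty$.

Fix $v_1$ and let $v_0\to\infty$. The function $p(f(u,v_1))$ is bounded, and $z_u(u,v_1)\le2(v_1-u_0)/(v_1-u)^2$. By dominated convergence, the two subtracted terms in (5.5) converge, locally uniformly in $u_0$. As $v_1$ is arbitrary, $\langle\lambda,\bar\psi(u_0,v_0)\rangle$ is locally uniformly Cauchy. The inner limit defining $Q^+$ therefore exists.

Finally, let $u_0\to-\infty$ and $v_0\to\infty$ in any manner. Then $z_*+t_0/r_0\to0$, so (5.4) and (5.5) give
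$$\limsup\big|\langle\lambda,\bar\psi(u_0,v_0)-M_{-t_0/r_0}Q\rangle\big|\le\theta_1(v_1)+3p(\psi^-(v_1)-Q).$$
The right side tends to zero as $v_1\to\infty$. Taking $v_0\to\infty$ first shows that $Q^+$ exists and equals $M_{-1}Q$. Since $M_{-z}=M_z\mathsf A$, (5.2) follows as well. ∎

The antipodal map has a simple origin in this proof. As $z$ runs from $1$ to $-1$, the circle over which $\lambda$ is averaged grows from a point and shrinks to its antipode.

### 5.2 Sharpness of the fall-off

**Theorem 2.** *There are metrics $g=(1+f)(-dt^2+dr^2)+r^2\mathring q$ on $\mathcal D$, exactly flat outside $1\le\tau\le2$, and source-free Maxwell fields obeying (F) with $\kappa=0$ and $Q^-=-\cos\vartheta$, of each of the following kinds. Here $\vartheta$ is the polar angle.*

*(a) Given any non-increasing $0<\epsilon\le1$ with $\int^\infty\epsilon=\infty$, the bound in (G) holds with $\kappa=0$, but $\langle\cos\vartheta,\bar\psi\rangle$ diverges at every cut of $\mathscr I^+$ in the end.*

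*(b) Given any small $\delta>0$, the function $f$ and each of its $(\tau,\sigma)$ derivatives are $O(\delta)$, and $Q^+=(1+\delta)\mathsf AQ^-$.*

*Proof.* For these metrics self-duality means $\hat a=\hat b=0$ and $\phi=-i(1+f)\psi/2r^2$. With $Y=\cos\vartheta$, take
$$\psi=yY,\qquad a=-\tfrac12y_u(\star-i)DY,\qquad b=-\tfrac12y_v(\star+i)DY .$$
Equations (3.4) reduce to
$$\mathsf Ly=-2f\operatorname{sech}^2\!\tau\;y,\qquad\mathsf L=\partial_\tau^2-\partial_\sigma^2+2\operatorname{sech}^2\tau. \tag{5.6}$$
Direct differentiation shows that $y_1=\Phi\tanh\tau-\partial_\tau\Phi$ solves $\mathsf Ly_1=0$ whenever $\partial_\tau^2\Phi=\partial_\sigma^2\Phi$.

Let $\chi(\tau)$ be a smooth step from $0$ at $\tau\le1$ to $1$ at $\tau\ge2$, and put $y=\tanh\tau+\chi y_1$. If $y_1$ is small on the strip $1\le\tau\le2$, then $y\ge\frac12$ there. Since $\mathsf Ly$ is supported in the strip, (5.6) *defines* a smooth $f$ supported in it. For $t\le0$ we have $y=t/r$, which gives (F) and $Q^-=-Y$.

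For (b), take $\Phi=\delta$. Then $y=(1+\delta)t/r$ near $\mathscr I^+$.

For (a), let $\tilde\epsilon(s)$ be a smooth average of $\epsilon$ over $[s+4,s+5]$, and take $\Phi=\delta\int_{\sigma-\tau}^{\sigma+\tau}\tilde\epsilon$. On the strip, $\sigma-\tau+4\ge\xi$. Thus $y_1$, $f$ and each of their derivatives are $O(\delta\,\epsilon(\xi))$ there, and the bound in (G) holds for small $\delta$. As $v\to\infty$ at fixed $u$, $\Phi\to\infty$ while $\partial_\tau\Phi$ stays bounded. Hence $y\to\infty$, locally uniformly in $u$. ∎

Both backgrounds are exactly Minkowskian near $\mathscr I^\pm$. In (b) the total variation $\int|Q|\,d\Omega$ changes, so no other identification of the generators restores the conservation law. Thus unweighted closeness to Minkowski space is not sufficient for matching, and by Theorem 1 closeness in the interior is not necessary.

## 6 Ward identity and Weinberg's soft-photon theorem

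### 6.1 Massless matter

We label radiation and charge by their direction of travel $\hat n$. Let $\mathcal E^{\rm out}(s,\hat n)$ be the limit of $r\mathbf E$ on $\mathscr I^+$ at $u=s$, $\hat x=\hat n$. Let $\mathcal E^{\rm in}(s,\hat n)$ be the limit of $-r\mathbf E$ on $\mathscr I^-$ at $v=s$, $\hat x=-\hat n$. Let $\varrho^{\rm out}(\hat n)$ and $\varrho^{\rm in}(\hat n)$ be the massless charge per solid angle that leaves and enters.

Consider first the setting of [3, 4], where the fields extend to $\mathscr I^\pm$ and the flux vanishes at $\mathscr I^+_+$ and $\mathscr I^-_-$. On $\mathscr I^+$ we have $a=(\star-i)\,r\mathbf E$, and on $\mathscr I^-$ we have $b=-(\star+i)\,r\mathbf E$. Integrating (3.4) along the generators gives
$$\langle\lambda,Q^+\rangle=\int\mathbf m\cdot\mathcal E^{\rm out}\,ds\,d\Omega+\langle\lambda,\varrho^{\rm out}\rangle,\qquad\langle\lambda,\mathsf AQ^-\rangle=\int\mathbf m\cdot\mathcal E^{\rm in}\,ds\,d\Omega+\langle\lambda,\varrho^{\rm in}\rangle. \tag{6.1}$$
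Theorem 1 says that these are equal. This is the conservation law behind the Ward identity of [4], now valid whatever the interior geometry. By (3.2) it is equivalent to the classical soft theorem.

### 6.2 Black holes and massive bodies

With bodies present, the flux does not vanish at timelike infinity. Also, the integrals in (6.1) need not converge for a field of finite energy. We now deal with both points on the spacetimes of Sec. 2.2. Write $\mathcal J=J^0d^3x-dt\wedge\mathbf J\cdot d\mathbf S$, and assume the following on $\mathcal U$.

**(F′)** The energies $\int_{t={\rm const}}|\mathcal F|^2d^3x$ and the fluxes $\int_{\mathcal Z\cap\{w={\rm const}\}}|\iota_L\mathcal F|^2r^2\,dt\,d\Omega$ are uniformly bounded.

**(J′)** $|J|\le C|X|^{-2}(1+|w|)^{-1-\delta}$, and on $\mathcal Z$ also $|J-J^0L|\le C|X|^{-2-\delta}(1+|w|)^{-1}$. As $t\to\pm\infty$, $r^2J^0$ converges as a distribution in $(w,\hat x)$.

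For source-free fields of finite Killing energy on Schwarzschild, (F′) follows from energy conservation. In general it is a hypothesis.

The $w$-integrals of the limits in (J′) are $\varrho^{\rm out}(\hat x)$ and $\varrho^{\rm in}(-\hat x)$. The flux of $\mathcal F$ through a sphere $|\mathbf x-\mathbf V_nt|=c_0|t|$, with $c_0$ small, has time derivative $O(|t|^{-1-\delta})$. Its limit $q_n$ is the electric plus $i$ times the magnetic charge of the $n$th body.

Let $\mathbf G\cdot d\mathbf S$ be the pullback of $\mathcal F$ to a time slice. For radiation travelling along $\hat n$, $\mathbf m\cdot\mathbf E=\frac12\mathbf m\cdot\mathbf G$. We use the right side to define $\mathbf m\cdot\mathcal E^{\rm out/in}$.

**Theorem 3.** *Assume (G′), (F′) and (J′). Then $\mathbf m\cdot\mathcal E^{\rm out}$ and $\mathbf m\cdot\mathcal E^{\rm in}$ exist as weak limits in $L^2$. For every $\varphi\in C_c^\infty(\mathbb R)$ and every smooth $\lambda$ of zero mean,*
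$$\lim_{U\to\infty}\int\varphi\Big(\frac sU\Big)\,\mathbf m\cdot(\mathcal E^{\rm out}-\mathcal E^{\rm in})\,ds\,d\Omega=-\varphi(0)\Big[\sum_n\eta_nq_n\lambda(\mathbf V_n)+\langle\lambda,\varrho^{\rm out}-\varrho^{\rm in}\rangle\Big]. \tag{6.2}$$

*Proof.* We pair $\mathcal F$ with a flat wave of wavelength $U$. By rescaling, we may suppose that $\varphi$ is supported in $(-1,1)$.

*The test wave.* Put
$$\mathcal A=\int d\Omega(\hat n)\,\varphi'(t-\hat n\cdot\mathbf x)\,\mathbf m(\hat n)\cdot d\mathbf x .$$
Then $\partial_t\mathcal A=i\nabla\times\mathcal A$, so $d\mathcal A$ is anti-self-dual for $g_0$. Also $\mathcal A=0$ for $w<-1$. For any smooth $P$ on the sphere, integration by parts in $z=\hat n\cdot\hat x$ gives
$$\int\varphi'(t-\hat n\cdot\mathbf x)P\,d\Omega=\frac{2\pi}r\Big[\varphi(v)P(-\hat x)-\varphi(u)P(\hat x)+\int_{-1}^1\varphi(t-rz)\,\partial_zM_zP\,dz\Big]. \tag{6.3}$$
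The last integral is $O(1/r)$. Since $\mathbf m$ is tangential,
$$|\mathcal A|\le C(1+|X|)^{-1},\qquad|\mathcal A(L)|\le C(1+|X|)^{-2}. \tag{6.4}$$
Let $\gamma$ be a future-directed half-line that starts ($\eta=1$) or ends ($\eta=-1$) at the origin, with velocity $|\mathbf V|\le1$. Integrating first over $t$ and using (3.2),
$$\int_\gamma\mathcal A=-4\pi\eta\,\varphi(0)\,\lambda(\mathbf V). \tag{6.5}$$

A subscript $U$ will denote pullback under $X\mapsto X/U$. Let $\zeta$ be a cutoff equal to $0$ for $\mathsf d\le2\rho$ and to $1$ for $\mathsf d\ge3\rho$, with $|d\zeta|\le C/\rho$. Stokes' theorem gives
$$\Big[\int\zeta\,\mathcal A_U\cdot\mathbf G\,d^3x\Big]_{t=-T'}^{t=T}=\int\zeta\,d\mathcal A_U\wedge\mathcal F-\int\zeta\,\mathcal A_U\wedge\mathcal J-\int\mathcal A_U\wedge d\zeta\wedge\mathcal F. \tag{6.6}$$
There is no term from $r=\infty$, because $\mathcal A_U$ and $\mathcal F$ are square integrable on the slab.

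The estimates below show that the three integrals on the right converge absolutely as $T,T'\to\infty$. On each boundary slice, the last term of (6.3) tends to zero in $L^2$. Since $r\zeta\mathbf G$ is bounded in $L^2(ds\,d\Omega)$ and $\varphi,\mathbf m$ are arbitrary, the asserted weak limits exist. The left side of (6.6) tends to $-4\pi$ times the integral in (6.2). It remains to let $U\to\infty$ on the right.

*The metric term.* Opposite dualities give
$$2i\,d\mathcal A_U\wedge\mathcal F=d\mathcal A_U\wedge(*_g-*_{g_0})\mathcal F .$$
Applying (6.3) with $\varphi'$ in place of $\varphi$, we can write
$$d\mathcal A_U=L^\flat\wedge\omega+O\big((U+|X|)^{-2}\big).$$
Here $L^\flat=g_0(L,\cdot)$. The one-form $\omega$ is tangential, obeys $|\omega|\le C/(rU)$, and is supported in $\{|w|\le U,\ |t|\ge C_1U\}\subset\mathcal Z$ for a large constant $C_1$.

By (G′), $\int_{r\le R}|H|^2d^3x\le CR^{2-2\delta}$ on each slice. Summing over dyadic shells, the $L^2$ norm of $H(U+|X|)^{-2}$ on a slice is $O((U+|t|)^{-1-\delta})$. The remainder in $d\mathcal A_U$ therefore contributes $O(U^{-\delta})$.

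For the leading part, write $\mathcal F=L^\flat\wedge a'+\mathcal F'$, where $a'$ is the tangential radiative component. The contraction $\iota_L\mathcal F$ contains every other component except $\psi/r^2$, and $\psi/r^2=2i\phi+O(|H||\mathcal F|)$. Thus $|\mathcal F'|\le C(|\iota_L\mathcal F|+|H||\mathcal F|)$. For $g=g_0+H$, the inner product of $L^\flat\wedge\omega$ with $L^\flat\wedge a'$ is
$$g^{-1}(L^\flat,L^\flat)\,g^{-1}(\omega,a')-g^{-1}(L^\flat,a')\,g^{-1}(L^\flat,\omega),$$
which vanishes when $H=0$. The leading part of the integrand is therefore at most
$$\frac C{rU}\Big[|H|\,|\iota_L\mathcal F|+\big(|H(L,L)|+|H|^2\big)|\mathcal F|\Big].$$
For the first term, Cauchy–Schwarz on each cone $w={\rm const}$ gives
$$C\Big(\int_U^\infty t^{-1-2\delta}dt\Big)^{1/2}=O(U^{-\delta}).$$
For the second, Cauchy–Schwarz on each slice gives
$$\frac CU\int_U^\infty U^{1/2}t^{-1-\delta}\,U^{1/2}\,dt=O(U^{-\delta}).$$
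So the first integral in (6.6) tends to zero.

*The massless current.* Let $\mathcal B$ be any Lipschitz one-form obeying (6.4). Outside $\mathcal Z$, $|J|\le C|X|^{-3-\delta}$, which contributes $O(U^{-\delta})$ to $\int\zeta\,\mathcal B_U\wedge\mathcal J$. Inside $\mathcal Z$, the part $J-J^0L$ contributes $O(U^{-\delta}\log U)$. With $t=Ut'$, what remains is
$$\int dt'\int dw\,d\Omega\ \mathbf 1_{\mathcal Z}\,\zeta\,r^2J^0\ \mathcal B(L)\big(t',(|t'|+w/U)\hat x\big).$$
The integrand is at most $C(1+|t'|)^{-2}(1+|w|)^{-1-\delta}$. By (J′), the inner integral converges for each $t'\ne0$. Hence
$$\int\zeta\,\mathcal B_U\wedge\mathcal J\ \to\ \int d\Omega(\hat p)\Big[\varrho^{\rm out}(\hat p)\int_{\gamma^+_{\hat p}}\mathcal B+\varrho^{\rm in}(\hat p)\int_{\gamma^-_{\hat p}}\mathcal B\Big], \tag{6.7}$$
where $\gamma_{\hat p}^\pm$ are the outgoing and incoming null half-lines with velocity $\hat p$.

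*The bodies.* Put $I_U[\mathcal B]=\int\mathcal B_U\wedge d\zeta\wedge\mathcal F$. The support of $d\zeta$ meets each slice in volume $O(\rho^3)$, so
$$\int|d\zeta|\,|\mathcal F|\,d^3x\le C(1+|t|)^{\nu/2}. \tag{6.8}$$

Choose $f_0\in C_c^\infty$ equal to $\mathcal A_\mu(0)X^\mu$ near the origin, and let $\mathcal B=\mathcal A-df_0$. Let $\Theta_n$ be homogeneous of degree zero, smooth away from the origin, and equal to one in a cone around $\gamma_n$. We take their supports to be narrow timelike cones that meet only at the origin. Define
$$f=f_0+\sum_n\Theta_n\,\mathcal B_i(t,\mathbf V_nt)\,(x^i-V_n^it),\qquad\chi_n(t)=(\mathcal B_0+V_n^i\mathcal B_i)(t,\mathbf V_nt),$$
and decompose
$$\mathcal A=df+\sum_n\Theta_n\chi_n\,dt+\mathcal A' .$$
Since $\mathcal B(0)=0$, all these one-forms are Lipschitz. The function $f$ has compact support and $f(0)=0$. By construction, $\mathcal A'$ vanishes at every point of $\Gamma$. We treat the three pieces in turn.

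* We have $\int df_U\wedge d(\zeta\mathcal F)=0$, so $I_U[df]=-\int\zeta\,df_U\wedge\mathcal J$. This tends to zero by (6.7), because $f(0)=0$.
* On the support of $d\zeta$, $|\mathcal A'_U|\le C\rho/U^2$, and $\mathcal A'_U=0$ unless $|t|\le CU$. By (6.8), $I_U[\mathcal A']=O(U^{3\nu/2-1})\to0$.
* As $\eta_nt\to\infty$, the slice integral of $\Theta_n\,d\zeta\wedge\mathcal F$ equals $q_n+O(|t|^{-\delta})$, by Gauss's law and (J′). Hence $I_U[\Theta_n\chi_ndt]\to q_n\int_{\gamma_n}\mathcal B=q_n\int_{\gamma_n}\mathcal A$.

Inserting these limits, together with (6.7) and (6.5), in (6.6) gives (6.2). ∎

No horizon term appears in (6.2). The size, spin and internal dynamics of the bodies drop out as well.

### 6.3 Amplitudes

This last step is conditional, as in [3, 4], because interacting QED has not been constructed. On a fixed background, (3.3) is linear, so it holds for the matrix elements of $\mathcal F$ and $\mathcal J$ between an in state $\alpha$ and an out state $\beta$.

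Take wave packets of massless charges with no photons below some energy, and no charged bodies. We assume that the matrix elements obey (F′) and (J′), that $\varrho^{\rm out/in}$ measure the charges of the asymptotic particles, and that the two soft limits below exist.

The standard mode expansion is
$$\bar\varepsilon_+\cdot\mathcal E=\frac1{8\pi^2}\int_0^\infty\omega\,d\omega\,\big(a_+e^{-i\omega s}+a_-^\dagger e^{i\omega s}\big).$$
The matrix element of $\bar\varepsilon_+\cdot(\mathcal E^{\rm out}-\mathcal E^{\rm in})$ is thus $(8\pi^2)^{-1}\int_{\mathbb R}\Xi(\omega)e^{-i\omega s}d\omega$. For small $\omega>0$,
$$\Xi(\omega)=\omega\langle\beta|a_+S|\alpha\rangle,\qquad\Xi(-\omega)=-\omega\langle\beta|Sa_-^\dagger|\alpha\rangle .$$
Let $\tilde\varphi(\omega)=\int\varphi\,e^{-i\omega s}ds$. Suppressing the angular smearing, the left side of (6.2) is
$$\frac1{8\pi^2}\Big[\Xi(0^+)\int_0^\infty\tilde\varphi\,d\omega+\Xi(0^-)\int_{-\infty}^0\tilde\varphi\,d\omega\Big].$$
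The two integrals can be chosen independently, and their sum is $2\pi\varphi(0)$. Equations (6.2) and (3.2) then give
$$\Xi(0^+)=\Xi(0^-)=\sum_n\eta_ne_n\frac{\bar\varepsilon_+\cdot p_n}{\hat k\cdot p_n}\,\langle\beta|S|\alpha\rangle ,$$
where the soft factor acts inside the wave-packet integrals. This is (3.1). The equality of the emission and absorption terms, which [4] takes from crossing symmetry, is here a consequence. That matters on a curved background, where crossing is not known to hold.

## 7 Summary and outlook

We have replaced the requirement that spacetime be almost Minkowskian by a condition on its end alone. For Coulombic fields the rate (2.1) is sufficient for antipodal matching, and no slower rate is. With fall-off $r^{-1/2-\delta}$, matching holds for every finite-energy field whose charges exist on one side. The soft theorem holds on scattering spacetimes even when the charges exist on neither side.

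Several questions remain open. We have proved sharpness only for $\kappa=0$. Condition (G) is stated in coordinates, and we have not shown that every Ashtekar–Hansen completion provides such coordinates. Theorem 3 assumes (G′) and (F′), which we have not derived for solutions of the Einstein–Maxwell equations with several black holes. Finally, the logarithmic soft factor of [12] lies within the error terms of (6.6). It would be interesting to find the weakest conditions under which it can be extracted from them.

## A Proof of the energy estimate

By time reversal it suffices to treat $\tau\ge0$. We work with the metric $\bar g+h$ and the stress tensor $T$ of $\operatorname{Im}\mathcal F$. It satisfies the dominant energy condition and $|\nabla\cdot T|_\circ\le C|\mathcal F|_\circ|\mathcal J|_\circ$.

Let $\epsilon_\tau=\epsilon(\sigma_0+\tau)$, which bounds the left side of (G). Choose a large constant $K$, and then $\sigma_0$ so large that $K\epsilon_\tau$ and $K\int_0^\infty\epsilon_\tau\,d\tau$ are small. The vector fields
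$$Y_\pm=\partial_\tau\pm(1-K\epsilon_\tau)\partial_\sigma$$
are then timelike. For any large $\Sigma$, the compact region
$$\sigma_0+\int_0^\tau(1+K\epsilon_{\tau'})\,d\tau'\ \le\ \sigma\ \le\ \Sigma-\int_0^\tau(1+K\epsilon_{\tau'})\,d\tau'$$
has spacelike sides, through which energy can only leave. With $\sigma$ restricted to this region, define
$$N(\tau)=\sup_{c\in\mathbb R}e^{-2\kappa(c+\tau)}\int\operatorname{sech}(\sigma-c)\,(\mathfrak e+1)\,d\sigma .$$
This is finite because $2\kappa\le1$. The contribution of the constant $1$ is uniformly bounded, since $\int_0^\infty\operatorname{sech}(\sigma-c)\,d\sigma\le C\min(1,e^c)$.

At $\tau=0$, the measure $\mathfrak e\,d\sigma$ is the angular integral of $r|\mathcal F|^2d^3x$. For $\kappa<\frac12$, (F) gives $\int_s^{s+1}\mathfrak e\,d\sigma\le Ce^{2\kappa s}$, which we sum against $e^{-|s-c|}$. For $\kappa=\frac12$, we use $\operatorname{sech}(\sigma-c)\le2e^c/r$. In both cases $N(0)\le C$, independently of $\Sigma$.

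Fix $\tau_1$ and $c$, and consider the currents
$$\Pi_\pm^a=-W_\pm\,T^a{}_b\,Y_\pm^b,\qquad W_\pm=\operatorname{sech}\big(\sigma-c\pm(\tau-\tau_1)\big).$$
First set $h$, $\epsilon_\tau$ and $\mathcal J$ to zero. Then $\partial_\sigma$ is Killing, and $\frac12\mathcal L_{\partial_\tau}\bar g$ is $\tanh\tau$ times the angular part of $\bar g$. Since $T$ is traceless, its angular trace is $T(Y_+,Y_-)\ge0$. Also $\nabla(\sigma\pm\tau)=\mp Y_\mp$. Using $|W_\pm'|\le W_\pm$, we find
$$\nabla_a\Pi^a_\pm=(\pm W'_\pm-W_\pm\tanh\tau)\,T(Y_+,Y_-)\le2e^{-2\tau}\,W_\pm\,T(Y_+,Y_-).$$

Restoring $h$, $\epsilon_\tau$ and $\mathcal J$ adds at most
$$CW_\pm\big[(\epsilon_\tau+|\epsilon_\tau'|)\,|\mathcal F|_\circ^2+|\mathcal F|_\circ|\mathcal J|_\circ\big].$$
Only $\tau$ and $\sigma$ derivatives of $h$ occur, because they enter through $\mathcal L_{Y_\pm}h$. By (J), $\cosh\tau\,|\mathcal J|_\circ\le C(e^{-\tau}+\epsilon_\tau)$. The integral of $\nabla\cdot\Pi_\pm$ over a sphere is therefore at most
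$$C\mu(\tau)\,W_\pm\,(\mathfrak e+1),\qquad\mu=e^{-\tau}+\epsilon_\tau+|\epsilon'_\tau|,$$
and $\mu$ is integrable by (2.1) and monotonicity.

At time $\tau\le\tau_1$, the weight $W_\pm$ is centred at $c_\pm=c\pm(\tau_1-\tau)$, and $c_\pm+\tau\le c+\tau_1$. Hence
$$\int W_\pm(\mathfrak e+1)\,d\sigma\le e^{2\kappa(c+\tau_1)}N(\tau).$$
At $\tau=\tau_1$ the two weights coincide and $Y_++Y_-=2\partial_\tau$. The flux of $\Pi_++\Pi_-$ through that slice is thus comparable to $\int\operatorname{sech}(\sigma-c)\,\mathfrak e\,d\sigma$.

Apply the divergence theorem, discard the non-negative flux through the sides, and take the supremum over $c$. This gives
$$N(\tau_1)\le C+C\int_0^{\tau_1}\mu(\tau)N(\tau)\,d\tau .$$
By Gronwall's inequality, $N$ is bounded uniformly in $\tau_1$ and $\Sigma$. Letting $\Sigma\to\infty$ and increasing $\sigma_0$ by one proves (4.1). ∎
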